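\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\Hf}{\operatorname{H}}

\begin{document}

\title[Doubly-intruded hexagons: a short proof]{Lozenge tilings of doubly-intruded hexagons:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Lai considered hexagons from which two collinear chains of triangles, attached to the boundary, have been removed. They proved that the lozenge tilings of these regions, counted by the volume of the corresponding stacks of cubes, are enumerated by a product formula. We give a short, self-contained proof, based on one row subtraction in a Vandermonde determinant. The proof uses neither graphical condensation nor Schur functions, treats all the regions at once, and needs no normalizing exponents of $q$. It does not assume MacMahon's theorem, which comes out as a special case.
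\end{abstract}

\maketitle

\section{Introduction}

MacMahon's count of the plane partitions in a box \cite{Mac} is the model for most exact results on lozenge tilings. In the language of tilings \cite{DT}, it says that the lattice hexagon\footnote{One family of lines of the triangular lattice is horizontal. A lozenge consists of two unit triangles with a common edge, and it is \emph{vertical} if that edge is horizontal. Sides of hexagons are listed clockwise from the northwestern one.} with sides $a,b,c,a,b,c$ can be tiled in
\begin{equation}\label{mac}
P(a,b,c):=\frac{\Hf(a)\Hf(b)\Hf(c)\Hf(a+b+c)}{\Hf(a+b)\Hf(b+c)\Hf(c+a)}
\end{equation}
ways, where $\Hf(n):=0!\,1!\cdots(n-1)!$.

Product formulas persist when suitable holes are made in the hexagon. Ciucu \cite{Ciu} found one for a central chain of triangles, called a fern. Ciucu and Lai \cite{CL} found one for two ferns that enter the hexagon from opposite sides, and their main theorem refines it by volume. Their proof uses three forms of Kuo condensation \cite{Kuo}, two auxiliary weights, and two inductions with many base cases.

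The shortest derivation that we know in the literature goes through the shuffling theorem of Lai and Rohatgi \cite{LR}, who point out that it implies the enumeration in \cite{CL}. Byun \cite{Byun} and, for $q=1$, Fulmek \cite{Ful} found a short proof of the shuffling theorem (see \cite{BL} for a recent use of their method). They cut the hexagon along the line of the holes, apply a product formula to each half, and regroup the factors. Three further things are used on the way from there to the volume formula. The weighted count of each half is taken from the theory of Schur functions. The weights sit on tilted lozenges and treat the two halves differently, so powers of $q$ have to be computed and then related to the volume. Finally, the outcome is only a ratio of two generating functions, one of which must be supplied by the $q$-version of MacMahon's theorem.

In this paper we keep the cut and the regrouping of Byun and Fulmek, and dispense with these three things. We read the volume from the vertical lozenges, so that both halves have the same generating function $G$, evaluated in a few lines in Lemma \ref{product}. After regrouping, the sum over the cut is itself a single value of $G$ (Lemma \ref{tworuns}), and this finishes the proof.

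The individual tools are known. Lemma \ref{product} is the $q$-form of the Gelfand--Tsetlin formula \cite{GT}. Proving it row by row, and completing a hexagon to a trapezoid, are ideas found in Cohn, Larsen and Propp \cite[Section 2]{CLP}. Vertical lozenges are used to measure volume in \cite{BGR} and \cite{Pet}. Our use of Lemma \ref{tworuns} is a discrete relative of Anderson's evaluation of the Selberg integral \cite{And}. Our contribution is to show that, with these tools, the whole theorem of Ciucu and Lai reduces to the one identity \eqref{rowstep}. No result from the papers just cited is assumed.

Sections 2 and 3 contain the definitions and statements. The proof is in Sections 4--6.

\section{Statement of the unweighted result}

A \emph{fern} is a string of lattice triangles, its \emph{lobes}, which point alternately up and down and whose horizontal sides are consecutive segments of one line. Let $x,y,z,t$, $a_1,\dots,a_m$ and $b_1,\dots,b_n$ be non-negative integers. The \emph{left fern} has lobes of sizes $x,a_1,\dots,a_m$ from left to right, and the first one points down. The \emph{right fern} has lobes of sizes $t,b_1,\dots,b_n$ from right to left, and the first one may point either way. Set
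\[
A:=x+a_1+\dots+a_m,\qquad B:=t+b_1+\dots+b_n,\qquad N:=A+B+y+z.
\]
Let $u$ and $d$ be the total sizes of the up-pointing and of the down-pointing lobes, so that $u+d=A+B$.

The hexagon with sides $y+u,\ z+d,\ y+u,\ y+d,\ z+u,\ y+d$ has a horizontal diagonal $\ell$ of length $N$. Let $R$ be the region obtained by removing the two ferns along the two ends of $\ell$ (Figure \ref{fig}, left).

\begin{figure}[ht]\centering
\begin{tikzpicture}[x={(0.42cm,0cm)},y={(0.21cm,0.364cm)},lobe/.style={fill=black!30,draw}]
\draw[thick] (0,0)--(0,5)--(6,5)--(11,0)--(11,-6)--(6,-6)--cycle;
\path[lobe] (0,0)--(1,0)--(1,-1)--cycle;
\path[lobe] (1,0)--(3,0)--(1,2)--cycle;
\path[lobe] (3,0)--(4,0)--(4,-1)--cycle;
\path[lobe] (8,0)--(9,0)--(8,1)--cycle;
\path[lobe] (9,0)--(11,0)--(11,-2)--cycle;
\draw[dashed] (4,0)--(8,0);
\node[above] at (6,0) {$I$};
\begin{scope}[xshift=6.8cm,yshift=-1.456cm]
\draw[thick] (0,-2)--(0,9)--(2,9)--(13,-2)--cycle;
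\path[lobe] (0,-2)--(6,-2)--(0,4)--cycle;
\path[lobe] (8,-2)--(13,-2)--(8,3)--cycle;
\draw[dashed] (0,0)--(11,0);
\node[above] at (6,0) {$I$};
\end{scope}
\end{tikzpicture}
\caption{Left: a region $R$ with $y=z=2$, $U=\{2,3,9\}$ and $D=\{1,4,10,11\}$. Right: the corresponding trapezoid of Section \ref{sec:trap}, cut $y$ rows above its base.}\label{fig}
\end{figure}

The lobe of size $x$ forces $x$ strips of lozenges along the northwestern side. The lobe of size $t$ forces $t$ strips along the northeastern side if it points down, and along the southeastern side if it points up. Deleting these strips leaves, respectively, a hexagon with sides
\begin{gather*}
y+u+x,\quad z+d-x-t,\quad y+u+t,\quad y+d-t,\quad z+u,\quad y+d-x,\qquad\text{or}\\
y+u+x,\quad z+d-x,\quad y+u-t,\quad y+d+t,\quad z+u-t,\quad y+d-x,
\end{gather*}
intruded by the ferns $\mathbf a=(a_1,\dots,a_m)$ and $\mathbf b=(b_1,\dots,b_n)$. These are the \emph{doubly-intruded hexagons} $P_{x,y,z,t}(\mathbf a;\mathbf b)$ and $Q_{x,y,z,t}(\mathbf a;\mathbf b)$ of \cite{CL}. As in Section 3 of that paper, we identify their tilings with those of $R$.

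Number the unit segments of $\ell$ by $1,\dots,N$ from the left. Let $U$ and $D$ be the sets of segments that border up-pointing and down-pointing lobes, respectively. Then $|U|=u$ and $|D|=d$. The ferns and the interval between them occupy the sets
\[
K:=U\cup D=\{1,\dots,A\}\cup\{A+y+z+1,\dots,N\},\qquad I:=\{A+1,\dots,A+y+z\}.
\]

Suppose that a set $X$ consists of runs of consecutive integers of lengths $c_1,c_3,\dots,c_{2l-1}$, separated by gaps of lengths $c_2,c_4,\dots,c_{2l-2}$; zero lengths are allowed. Write $c_{i,j}:=c_i+\dots+c_j$ and set
\begin{equation}\label{sdef}
s(X)=s(c_1,\dots,c_{2l-1}):=\frac{1}{\Hf(|X|)}\prod_{1\le i\le j\le 2l-1}\Hf(c_{i,j})^{(-1)^{j-i}}.
\end{equation}
Note that $s(a,b,c)=P(a,b,c)$.

\begin{thm}[{\cite[Theorem 2.1]{CL}}]\label{main1}
The number of lozenge tilings of a doubly-intruded hexagon of either type is
\begin{equation}\label{count}
s(U)\,s(D)\,\frac{P(u,d,y)\,P(A+y,z,B+y)}{P(A,y+z,B)}.
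\end{equation}
\end{thm}

\begin{rmk}\label{dictionary}
Expression \eqref{count} is the function $\Phi$ of \cite{CL} for a $P$-region, and the function $\Psi$ for a $Q$-region. Indeed, after cancelling $\Hf(A+B)$, $\Hf(A+y+z)$ and $\Hf(B+y+z)$, the fraction becomes
\[
\frac{\Hf(y)\Hf(z)\Hf(A+B+2y+z)\Hf(A+B+y)}{\Hf(y+z)\Hf(A+B+2y)\Hf(A+B+y+z)}\cdot
\frac{\Hf(A+y)\Hf(B+y)\Hf(u)\Hf(d)}{\Hf(A)\Hf(B)\Hf(u+y)\Hf(d+y)}.
\]
If we append lobes of size $0$ to make $m$ and $n$ even and positive, then $s(U)s(D)$ is, respectively,
\begin{gather*}
s(a_1,\dots,a_{m-1},a_m+y+z+b_n,b_{n-1},\dots,b_1)\,s(x,a_1,\dots,a_m,y+z,b_n,\dots,b_1,t),\\
s(a_1,\dots,a_{m-1},a_m+y+z,b_n,\dots,b_1,t)\,s(x,a_1,\dots,a_m,y+z+b_n,b_{n-1},\dots,b_1).
\end{gather*}
\end{rmk}

\section{Three dimensional interpretation and the weighted result}

We recall the definition of volume from \cite[Section 4]{CL}. Regard the triangular lattice as the projection of $\mathbb Z^3$ along $(1,1,1)$, with the three coordinate vectors projecting to the polar directions $0$, $2\pi/3$ and $-2\pi/3$. The height of a point is the sum of its coordinates. The tilings of a doubly-intruded hexagon lift to stepped surfaces with a common boundary. The unit cubes between the lowest and the highest of these surfaces form the \emph{augmented box}. Each tiling corresponds to the \emph{monotone stack} $\pi$ of cubes lying between the lowest surface and its own. The \emph{volume} $|\pi|$ is the number of these cubes.

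Set $[n]:=1+q+\dots+q^{n-1}$, $[n]!:=[1][2]\cdots[n]$ and $\Hf_q(n):=[0]!\,[1]!\cdots[n-1]!$. Define $P_q$ and $s_q$ by replacing $\Hf$ with $\Hf_q$ in \eqref{mac} and \eqref{sdef}. By Remark \ref{dictionary}, the following statement comprises both parts of the main theorem of Ciucu and Lai. Theorem \ref{main1} is its case $q=1$.

\begin{thm}[{\cite[Theorem 5.2]{CL}}]\label{main2}
For all non-negative integers $x,y,z,t$, $a_1,\dots,a_m$ and $b_1,\dots,b_n$, and for each of the regions $P_{x,y,z,t}(\mathbf a;\mathbf b)$ and $Q_{x,y,z,t}(\mathbf a;\mathbf b)$, we have
\begin{equation}\label{qcount}
\sum_\pi q^{|\pi|}=s_q(U)\,s_q(D)\,\frac{P_q(u,d,y)\,P_q(A+y,z,B+y)}{P_q(A,y+z,B)},
\end{equation}
where $\pi$ runs over the monotone stacks in the augmented box of the region.
\end{thm}

\section{Preliminaries}

We write $f\doteq g$ if $f=q^kg$ for some integer $k$. Both sides of \eqref{qcount} equal $1$ at $q=0$, so it is enough to prove \eqref{qcount} with $\doteq$ in place of equality.

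For a finite set $X$ of integers, let $\sigma(X)$ be the sum of its elements. We write $W\prec X$ if $X=\{x_0,\dots,x_r\}$ and $W=\{w_1,\dots,w_r\}$ for some $r\ge0$, where
\[
x_0\le w_1<x_1\le w_2<\dots\le w_r<x_r .
\]
A (Gelfand--Tsetlin) \emph{pattern with base $X$} is a chain $X=X_0\succ X_1\succ\dots\succ X_{|X|}=\emptyset$. Its \emph{weight} is $q^{\sigma(X_1)+\sigma(X_2)+\cdots}$. Let $G(X)$ be the total weight of the patterns with base $X$. From now on, sums over $S$ run over the $y$-element subsets of $I$.

\begin{lem}\label{cut}
We have $\displaystyle\sum_\pi q^{|\pi|}\doteq\sum_S q^{\sigma(S)}\,G(U\cup S)\,G(D\cup S)$.
\end{lem}

\begin{proof}
Instead of removing a whole lobe, we may remove only its unit triangles that have an edge on $\ell$, because the rest of the lobe is then filled by forced vertical lozenges. On each horizontal lattice line, number the unit segments in the hexagon $1,2,\dots$ from the left. The \emph{position} of a vertical lozenge is the number of the segment that bisects it.

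Given a tiling, let $S\subseteq I$ be the set of positions of the vertical lozenges on $\ell$. Let $X_0:=U\cup S$, and for $k\ge1$ let $X_k$ be the set of positions of the vertical lozenges on the $k$th line above $\ell$. The strip between lines $k$ and $k+1$ is a row of unit triangles
\[
\vartriangle_1\ \triangledown_1\ \vartriangle_2\ \triangledown_2\ \cdots\ \vartriangle_{N-k}.
\]
The lozenges contained in the strip must cover all of these except the $\vartriangle_i$ with $i\in X_k$ and the $\triangledown_j$ with $j\in X_{k+1}$. This is possible exactly when the omitted triangles alternate in orientation, the first and last pointing up, that is, when $X_{k+1}\prec X_k$. The covering is then unique. On the top side $X_{y+u}=\emptyset$, so $|S|=y$. Reflection in $\ell$ preserves positions, so the same description holds below $\ell$, with $D$ in place of $U$. A tiling therefore amounts to a set $S$, a pattern with base $U\cup S$ and a pattern with base $D\cup S$.

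Every stack is built from the empty one by adding its cubes in order of increasing height. Adding a cube replaces its three lower faces in the surface by its three upper faces. Vertical lozenges are the projections of the faces orthogonal to the first coordinate vector, so exactly one vertical lozenge moves, and it moves one unit to the east. Hence $|\pi|$ differs by a constant from the sum of the positions of all vertical lozenges.
\end{proof}

\begin{lem}\label{product}
For every finite set $X$ of integers,
\begin{equation}\label{G}
G(X)=\frac{1}{\Hf_q(|X|)}\prod_{\substack{i,j\in X\\ i<j}}q^i\,[j-i]\ \doteq\ s_q(X).
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta(X)$ be the product of $q^j-q^i$ over the pairs $i<j$ in $X$. For $X=\{x_0<\dots<x_r\}$, this is the Vandermonde determinant $\det(q^{jx_i})_{i,j=0}^r$. Subtract from each row the preceding one, expand along the column $j=0$, and use linearity in the rows:
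\begin{equation}\label{rowstep}
\begin{split}
\Delta(X)&=\det\bigl(q^{jx_i}-q^{jx_{i-1}}\bigr)_{i,j=1}^r
=\det\Bigl((q^j-1)\sum_{x_{i-1}\le w<x_i}q^{jw}\Bigr)_{i,j=1}^r\\
&=(q-1)^r\,[r]!\sum_{W\prec X}q^{\sigma(W)}\Delta(W).
\end{split}
\end{equation}
By definition $G(X)=\sum_{W\prec X}q^{\sigma(W)}G(W)$ and $G(\emptyset)=1$. Induction on $|X|$ now gives $\Delta(X)=(q-1)^{\binom{|X|}{2}}\Hf_q(|X|)\,G(X)$, which is the equality in \eqref{G}.

It remains to rewrite the product in the notation of \eqref{sdef}, ignoring powers of $q$. The pairs in an interval of $c$ integers contribute $\Hf_q(c)$. By inclusion--exclusion, for odd $i<j$, the pairs joining the run of length $c_i$ to the run of length $c_j$ contribute
\[
\frac{\Hf_q(c_{i,j})\Hf_q(c_{i+1,j-1})}{\Hf_q(c_{i,j-1})\Hf_q(c_{i+1,j})}.
\]
Multiplying over all runs and all pairs of runs produces each factor of the product in \eqref{sdef} exactly once.
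\end{proof}

\section{A trapezoid with two triangular dents}\label{sec:trap}

Patterns with base
\[
K^+:=\{1,\dots,A+y\}\cup\{A+y+z+1,\dots,N+y\}
\]
encode the tilings of the trapezoid on the right in Figure \ref{fig}. Above the dashed line such a tiling is a pattern with base $K\cup S$, and below it, between the two shaded triangles, it is an upside-down pattern with base $S$. We verify this directly on the patterns.

\begin{lem}\label{tworuns}
We have $\displaystyle G(K^+)\doteq\sum_S q^{\sigma(S)}\,G(K\cup S)\,G(S)$.
\end{lem}

\begin{proof}
Let $X_0\succ X_1\succ\cdots$ be a pattern with base $K^+$. If a row contains $p$ and $p+1$, the next row must contain $p$. Hence, for $0\le k\le y$,
\[
X_k=\{1,\dots,A+y-k\}\ \cup\ S_k\ \cup\ \{A+y+z+1,\dots,N+y-k\},
\]
where $S_k$ consists of $k$ integers lying between the two runs. In particular $X_y=K\cup S_y$. Write $S_{k-1}=\{v_1<\dots<v_{k-1}\}$ and $S_k=\{w_1<\dots<w_k\}$. The condition $X_k\prec X_{k-1}$ reads
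\[
A+y-k<w_1<v_1\le w_2<v_2\le\dots<v_{k-1}\le w_k\le A+y+z .
\]
The inner inequalities say that $S_{k-1}-1\prec S_k$, where $1$ is subtracted from each element. For $k=y$ the two outer inequalities say that $S_y\subseteq I$, and for smaller $k$ they then follow from the inner ones.

So a pattern with base $K^+$ amounts to a $y$-element set $S=S_y\subseteq I$, an arbitrary pattern $X_y\succ X_{y+1}\succ\cdots$ with base $K\cup S$, and an arbitrary pattern $S_y\succ S_{y-1}-1\succ S_{y-2}-2\succ\cdots$ with base $S$. Its weight is $q^{\sigma(S)}$ times the weights of these two patterns, times a fixed power of $q$ that comes from the runs and the shifts.
\end{proof}

\section{Proof of Theorem \ref{main2}}

\begin{proof}
Fix $S$. The sets $U$, $D$ and $S$ are disjoint, and $K=U\cup D$. We claim that
\begin{equation}\label{three}
G(U\cup S)\,G(D\cup S)\,G(K)=P_q(u,d,y)\,G(U)\,G(D)\,G(S)\,G(K\cup S).
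\end{equation}
Substitute the exact formula \eqref{G} for each $G$. The factor $q^i[j-i]$ occurs twice on each side if $i$ and $j$ lie in the same one of $U$, $D$, $S$, and once on each side if they lie in different ones. The seven hyperfactorials are those in the definition of $P_q(u,d,y)$. This proves \eqref{three}.

Applying Lemma \ref{cut}, identity \eqref{three} and Lemma \ref{tworuns} in turn, we obtain
\begin{align*}
\sum_\pi q^{|\pi|}&\doteq\sum_S q^{\sigma(S)}\,G(U\cup S)\,G(D\cup S)\\
&=\frac{P_q(u,d,y)\,G(U)\,G(D)}{G(K)}\sum_S q^{\sigma(S)}\,G(K\cup S)\,G(S)\\
&\doteq G(U)\,G(D)\,\frac{P_q(u,d,y)\,G(K^+)}{G(K)}.
\end{align*}
By Lemma \ref{product} we may replace each $G$ by $s_q$. The sets $K$ and $K^+$ consist of two runs each, so
\[
s_q(K)=P_q(A,y+z,B),\qquad s_q(K^+)=P_q(A+y,z,B+y).
\]
Thus \eqref{qcount} holds up to a power of $q$. Since both sides equal $1$ at $q=0$, it holds exactly.
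\end{proof}

\section{Concluding remarks and an open problem}

For $x=y=t=0$ and $m=n=1$, the $P$-region is the hexagon with sides $b_1,z,a_1,b_1,z,a_1$, and the right-hand side of \eqref{qcount} reduces to $P_q(a_1,z,b_1)$. This is MacMahon's theorem, with volume.

Cancelling the common factors of $s_q(U)s_q(D)$ and $s_q(K)$ by means of \eqref{G} turns Theorem \ref{main2} into
\[
\sum_\pi q^{|\pi|}=\frac{\Hf_q(y)\Hf_q(u+d+y)}{\Hf_q(u+y)\Hf_q(d+y)}\cdot\frac{P_q(A+y,z,B+y)}{\prod_{i\in U,\ j\in D}\bigl[\,|i-j|\,\bigr]}.
\]
Once $A$, $B$, $u$, $y$ and $z$ are fixed, the shapes of the ferns enter only through the last denominator.

Ciucu and Lai \cite[Section 2]{CL} noted that the three hexagons in \eqref{count} lacked a combinatorial explanation. Two of them occur in the proof above as actual regions, namely the trapezoids with dents $K$ and $K^+$. The third enters through \eqref{three}, as it does in \cite{LR}. Lemmas \ref{cut} and \ref{tworuns} are proved by bijections, so a bijective explanation of all three reduces to the following problem, which is close to one raised in \cite{LR}.

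\begin{op}
Prove \eqref{three} by a weight-preserving bijection, interpreting $P_q(u,d,y)$ as the generating function of plane partitions in a $u\times d\times y$ box.
\end{op}

\end{document}
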